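# The Complexity of Hybrid Logic with Binders, Transitivity and Relation Hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hybrid logic with the binder, the converse and global modalities, transitive relations and relation hierarchies is known to be decidable in 2‑NExpTime for formulae without the pattern $\Box{\downarrow}\Box$. This work shows that the problem is ExpTime-complete. It remains so when the pattern $\Box{\downarrow}\Box\neg x$ is allowed, a case whose decidability had been left open.

These results form the lowest level of a complete classification. Binders and universal modalities can be nested at will without losing decidability, provided that no variable has a positive occurrence separated from its binder by a universal modality. The resulting fragment is stratified by an alternation measure. Its $k$-th level is $(k+1)$-ExpTime-complete for every $k\ge0$, and the whole fragment is Tower-complete. The polarity condition cannot be dropped: allowing $\Box x$ at the lowest level makes satisfiability undecidable.

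## 1 Introduction

Hybrid logics add to modal logic the means to talk about single states. Nominals are fixed names of states, the satisfaction operator moves evaluation to a named state, and the binder ${\downarrow}x$ gives the name $x$ to the current one. This work considers the multi-modal language with all these features, the converse and global modalities, and assertions declaring a relation to be transitive or included in another one. It is denoted by $\mathsf{HL}_m(@,{\downarrow},\mathsf E,\Diamond^-,\mathsf{Trans},\sqsubseteq)$.

The binder makes satisfiability undecidable [1]. Ten Cate and Franceschet [5] recovered decidability, in the absence of assertions, by forbidding the pattern $\Box{\downarrow}\Box$: a binder that lies below one universal operator and above another. Their translation into guarded logic gives a 2‑ExpTime bound. A tableau procedure for that fragment was given in [6].

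Cialdea Mayer [8] extended the procedure to transitivity and inclusion assertions and obtained a 2‑NExpTime bound. She suggested that this bound is not optimal. She also asked whether the pattern $\Box{\downarrow}\Box\neg x$, in which the inner box applies directly to a negated variable, can be allowed. That pattern comes from description logics with self-reference [14].

This work settles the complexity and the decidability of the extension, and then removes the restriction on the shape of the inner box. What matters for decidability is the polarity of the variables that are free in it. The results are as follows, with levels defined in Section 2.

| Fragment | Earlier result | This work |
|---|---|---|
| no $\Box{\downarrow}\Box$ | in 2‑NExpTime [8] | ExpTime-complete |
| $\Box{\downarrow}\Box\neg x$ allowed (level 0) | left open in [8] | ExpTime-complete |
| negative variables, level $k$ | | $(k+1)$-ExpTime-complete |
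| negative variables, all levels | | Tower-complete |

The first row also improves the bound of [5] for the logic without assertions. As a by-product, two of the three conditions that [8] places on the graded modalities are shown to be unnecessary.

Section 2 defines the fragment and states the main theorem. Section 3 deals with positive variables and graded modalities. Section 4 describes a preprocessing step and Section 5 the decision procedure, whose correctness and running time are proved in the Appendix. Section 6 proves the lower bounds. Section 7 compares the results with other work, and Section 8 concludes.

## 2 Syntax and semantics

Below, $p$ is a propositional letter, $a$ a nominal, $x$ a state variable, and $u$ a nominal or a variable. A *relation* $R$ is a relation symbol $r$ or its converse $r^-$. Formulae are taken in negation normal form (NNF):

$$F::=p\mid\neg p\mid u\mid\neg u\mid F\wedge F\mid F\vee F\mid\Diamond_RF\mid\Box_RF\mid\mathsf EF\mid\mathsf AF\mid u{:}F\mid{\downarrow}x.F$$

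The first four kinds are *literals*, and are regarded as having no proper subformulae. Other connectives abbreviate their NNF. The operators $\Box_R$ and $\mathsf A$, and the formulae beginning with them, are *universal*; $\Diamond_R$ and $\mathsf E$ are *existential*. A formula is *open* if it has a free variable, and *closed* otherwise.

An interpretation $\mathcal M$ has a non-empty set $W$ of states. It interprets letters by subsets of $W$, nominals by states and relation symbols by binary relations. The relation $\mathcal M_w,\sigma\models F$, for a state $w$ and a variable assignment $\sigma$, is the usual one. In particular:

- $u$ holds exactly at the state denoted by $u$, and $u{:}F$ holds if $F$ holds at that state;
- $\mathsf E$ and $\mathsf A$ quantify over $W$;
- $\mathcal M_w,\sigma\models{\downarrow}x.F$ iff $\mathcal M_w,\sigma[x\mapsto w]\models F$.

*Assertions* have the form $\mathsf{Trans}(r)$ or $R\sqsubseteq S$, and express transitivity and inclusion. The satisfiability problem asks, given a closed formula $F$ and a finite set $\mathcal A$ of assertions, whether $F$ holds at some state of some model of $\mathcal A$.

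As in [5, 8], some binders can be eliminated at once. The *Skolem form* of $F$ is obtained by repeatedly replacing an outermost subformula ${\downarrow}x.G$ that is not in the scope of a universal operator by $b\wedge G[b/x]$, with $b$ a fresh nominal. Each step preserves satisfiability. Indeed, the new subformula implies the old one; conversely, a verification of $F$ evaluates that occurrence at no more than one state, which can be named $b$.

**Definition 1 (Positive variables).** The set $\mathrm{Pos}(G)$ is defined as follows.

- $\mathrm{Pos}(x)=\{x\}$, and $\mathrm{Pos}(G)=\emptyset$ for every other literal $G$.
- $\mathrm{Pos}(G\wedge H)=\mathrm{Pos}(G\vee H)=\mathrm{Pos}(G)\cup\mathrm{Pos}(H)$.
- Prefixing $G$ by $\Diamond_R$, $\Box_R$, $\mathsf E$, $\mathsf A$ or $a{:}$ does not change the set.
- $\mathrm{Pos}({\downarrow}x.G)=\mathrm{Pos}(G)\setminus\{x\}$.
- $\mathrm{Pos}(x{:}G)$ is $\emptyset$ if $\mathrm{Pos}(G)=\emptyset$, and $\mathrm{Pos}(G)\cup\{x\}$ otherwise.

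A formula is *safe* if $\mathrm{Pos}(G)=\emptyset$ for each of its universal subformulae $G$. The fragment $\mathcal L$ consists of the closed formulae whose Skolem form is safe.

The last clause reflects the two readings of $x{:}G$, as $\mathsf A(\neg x\vee G)$ and as $\mathsf E(x\wedge G)$. The first is used whenever safety permits it. Note that $\mathrm{Pos}(G)$ contains only free variables of $G$.

**Definition 2 (Levels).** An *exclusion* is a formula $\Box_R\neg x$. A *chain* of length $m$ in a formula is a sequence $G_1,\dots,G_m$ of subformula occurrences, each properly containing the next, such that:

1. $G_i$ is universal and not an exclusion for odd $i$, and existential for even $i$;
2. all subformulae on the path from $G_1$ to $G_m$ in the syntax tree, both ends included, are open.

$\mathcal L_k$ consists of the formulae in $\mathcal L$ whose Skolem form has no chain longer than $k$.

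Thus level 0 requires every open universal subformula of the Skolem form to be an exclusion. It contains the fragment of [8], whose Skolem forms have no open universal subformula at all. It also contains the extension of that fragment by $\Box{\downarrow}\Box\neg x$. Some examples follow.

| Property | Formula | Level |
|---|---|---|
| $r$ is irreflexive | $\mathsf A{\downarrow}x.\Box_r\neg x$ | 0 |
| no $r$-edge has a two-step bypass | $\mathsf A{\downarrow}x.\Box_r{\downarrow}y.\,x{:}\Box_r\Box_r\neg y$ | 1 |
| every state two $r$-steps from $x$ has an $s$-successor not $r$-related to $x$ | $\mathsf A{\downarrow}x.\Box_r\Box_r\Diamond_s\Box_r\neg x$ | 2 |

Let $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$. The class $j$-ExpTime corresponds to time $\exp_j(n^{O(1)})$. The class Tower corresponds to time $\exp_{e(n)}(1)$ with $e$ elementary, and its complete problems are defined by elementary reductions [16].

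**Theorem 1 (Main theorem).** *In the presence of arbitrary transitivity and inclusion assertions:*

1. *for every $k\ge0$, satisfiability for $\mathcal L_k$ is $(k+1)$-ExpTime-complete;*
2. *satisfiability for $\mathcal L$ is Tower-complete.*

*In particular, satisfiability for formulae without the pattern $\Box{\downarrow}\Box$ is ExpTime-complete, and remains so when $\Box{\downarrow}\Box\neg x$ is allowed.*

The upper bounds follow from Theorems 3 and 4 below, and the lower bounds from Theorem 5.

## 3 Positive variables and the graded modalities

Safety cannot be given up even for the positive counterpart of an exclusion. The argument is a small variation on the tiling encodings of [5] and [8].

**Theorem 2.** *Satisfiability is undecidable for formulae whose open universal subformulae all have the form $\Box_rx$, even without assertions.*

*Proof.* Given a finite set of tile types, take the conjunction of

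$$\mathsf A{\downarrow}y.\Diamond_r{\downarrow}x.\,y{:}\Box_rx,\qquad \mathsf A{\downarrow}y.\Diamond_s{\downarrow}x.\,y{:}\Box_sx,\qquad \mathsf A{\downarrow}x.\Diamond_r\Diamond_s{\downarrow}y.\,x{:}\Diamond_s\Diamond_ry$$

and of a binder-free formula saying that each state carries exactly one tile type, which matches horizontally along $r$ and vertically along $s$.

The displayed formulae say that $r$ and $s$ are commuting total functions. So in any model, and for any state $w$, the map $(i,j)\mapsto r^is^j(w)$ induces a tiling of $\mathbb N\times\mathbb N$. Conversely, a tiling of $\mathbb N\times\mathbb N$ is a model. The existence of such a tiling is undecidable [3]. ∎

The graded formula $\Diamond^n_RG$ says that more than $n$ $R$-successors satisfy $G$. The formula $\Box_R^nG$ says that at most $n$ of them falsify $G$, and counts as universal.

**Corollary 1.** *Satisfiability is decidable for formulae with graded modalities such that erasing the grades yields a formula in $\mathcal L$, and no $\Box^n_R$ with $n\geq1$ is in the scope of a universal operator.*

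*Proof.* Grade 0 gives the ordinary modalities. For $n\ge1$, use the following equivalences, with fresh variables $x,y_1,\dots,y_n$, from the proof of Theorem 1 in [8]:

$$\Diamond^n_RG\equiv{\downarrow}x.\Diamond_R\big(G\wedge{\downarrow}y_1.x{:}\Diamond_R(G\wedge\neg y_1\wedge\cdots{\downarrow}y_n.x{:}\Diamond_R(G\wedge\neg y_1\wedge\dots\wedge\neg y_n)\cdots)\big),$$

$$\Box^n_RG\equiv\Box_RG\vee{\downarrow}x.\Diamond_R{\downarrow}y_1.x{:}\Diamond_R{\downarrow}y_2.\cdots{\downarrow}y_n.\,x{:}\Box_R(G\vee y_1\vee\dots\vee y_n).$$

The first right-hand side adds no universal operator outside the copies of $G$, and has the same positive variables as $G$. The new binders of the second lie outside all universal operators, so their variables become nominals in the Skolem form. The resulting formula is therefore in $\mathcal L$, and Theorem 1 applies. ∎

This removes conditions 1(b) and 2 from Theorem 1 of [8]. The remaining condition, on the position of $\Box^n_R$, cannot be dropped, by Theorem 2 of [8].

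## 4 The preprocessing step

Fix a set $\mathcal A$ of assertions and a formula $F\in\mathcal L_k$ in Skolem form, and let $n$ be their total size.

Interpretations are also viewed as first-order structures, with nominals as constants. The standard translation at a term $z$ commutes with the Boolean connectives and is given by

$$\begin{aligned}
&ST_z(p)=p(z), && ST_z(u)=(z=u),\\
&ST_z(u{:}G)=ST_u(G), && ST_z({\downarrow}x.G)=ST_z(G)[z/x],\\
&ST_z(\Diamond_RG)=\exists y(R(z,y)\wedge ST_y(G)),\quad && ST_z(\Box_RG)=\forall y(\neg R(z,y)\vee ST_y(G)).
\end{aligned}$$

Here $y$ is fresh. The operators $\mathsf E$ and $\mathsf A$ are translated like $\Diamond_R$ and $\Box_R$, without the relational literal. There is one exception: an exclusion $\Box_R\neg x$ is translated as the equivalent literal $\neg R(z,x)$.

For each closed subformula $C$ of $F$ take a fresh letter $q_C$. Let $C^\circ$ result from $C$ by replacing each maximal closed proper subformula $D$ with $q_D$. Move to the front those existential quantifiers of $ST_{y_0}(C^\circ)$ that are not below a universal quantifier. This gives

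$$ST_{y_0}(C^\circ)\equiv\exists y_1\dots y_m\,\psi_C(y_0,\dots,y_m),\qquad m\le n,$$

where $m$ depends on $C$. With a fresh nominal $a_0$, let $\Theta$ consist of $q_F(a_0)$ and all the sentences

$$\forall y_0\,\big(q_C(y_0)\to\exists y_1\dots y_m\,\psi_C\big).$$

A prenex formula is $\Pi_k$ if its prefix consists of $k$ alternating, possibly empty, blocks, the first one universal.

**Lemma 1.**

1. *$\{F\}\cup\mathcal A$ is satisfiable iff $\Theta\cup\mathcal A$ has a model.*
2. *Each $\psi_C$ is built with $\wedge$ and $\vee$ from first-order literals and translations of universal subformulae of $C^\circ$. The formula $C^\circ$ is safe.*
3. *If $k\ge1$, each $\psi_C$ can be put in $\Pi_k$ form in polynomial time. If $k=0$, each $\psi_C$ is quantifier-free or is the translation of some $\Box_Rq_D$ or $\mathsf Aq_D$.*

*Proof.* (1) Given a model of $F$, interpret $q_C$ as the set of states satisfying $C$, and $a_0$ as a state satisfying $F$. Conversely, in a model of $\Theta$ each $q_C$ implies $C$. This follows by induction on $C$, since the new letters occur unnegated in $C^\circ$.

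(2) The first claim holds by construction. Closed formulae have no positive variables, so replacing them by letters preserves safety.

(3) If $C$ does not begin with a binder, its immediate subformulae are closed, and the claim is immediate. Otherwise, all proper subformulae of $C^\circ$ other than letters are open. Hence the quantifier blocks along any branch of $\psi_C$ give a chain of the same length in $F$. There are at most $k$ such blocks and the first is universal, so the usual prenexing gives the claim. ∎

## 5 The decision procedure

### 5.1 Tree codes

The procedure searches for a model assembled from small structures arranged in a tree. This way of coding models comes from guarded logic [12].

The numbers $1,\dots,2n+2$ are called *slots*. A *bag* is a model of $\mathcal A$, in the vocabulary of $\Theta\cup\mathcal A$, whose domain is a set of slots.

**Definition 3 (Codes).** A *code* $\mathcal T$ labels each node $v$ of the tree $\{0,1\}^*$ with:

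- a bag, with domain $D_v$;
- a set $J_v\subseteq D_v$ of *inherited* slots;
- at most one *mark* $(C,i_0,\dots,i_m)$, where $y_0,\dots,y_m$ are the arguments of $\psi_C$ and $i_0,\dots,i_m\in D_v$.

The root inherits no slot. If $v$ is a child of $v'$, then $J_v\subseteq D_{v'}$, each nominal denotes the same slot in both bags, this slot belongs to $J_v$, and the two bags induce the same structure on $J_v$.

There are $2^{n^{O(1)}}$ possible labels. The *elements* of a code are the classes of pairs $(v,i)$, with $i\in D_v$, obtained by identifying $(v,i)$ with $(v',i)$ whenever $v'$ is the parent of $v$ and $i\in J_v$.

An element occupies the same slot at all its nodes, and these nodes form a connected subtree. Consequently, any two bags agree on the elements they share. An $R$-edge of some bag is called a *base $R$-edge*.

Let $\sqsubseteq^*$ be the least preorder on relations that contains the inclusions of $\mathcal A$ and is preserved by taking converses on both sides. A relation is *declared transitive* if $\mathcal A$ contains $\mathsf{Trans}(r)$ for its symbol $r$.

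The interpretation $\mathcal M(\mathcal T)$ has the elements as states, and reads letters and nominals off the bags. A pair $(d,e)$ belongs to $R$ in $\mathcal M(\mathcal T)$ iff one of the following holds:

- $(d,e)$ is a base $R$-edge;
- a non-empty path of base $T$-edges leads from $d$ to $e$, for some declared transitive $T\sqsubseteq^*R$.

These conditions are compatible with taking converses.

### 5.2 Certificates

**Definition 4 (Certificates).** A code $\mathcal T$ is a *certificate* if it satisfies the following conditions.

- **C1.** $q_F$ holds at $a_0$.
- **C2.** Every element satisfying $q_C$ occupies slot $i_0$ at some node with a mark $(C,i_0,\dots,i_m)$.
- **C3.** If a node has the mark $(C,i_0,\dots,i_m)$, and $d_0,\dots,d_m$ are the elements in these slots, then $\mathcal M(\mathcal T)\models\psi_C(d_0,\dots,d_m)$.

The marks record witnesses for the leading existential quantifiers of $\Theta$. Since these witnesses lie in a single bag, they do not cost a quantifier alternation.

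The procedure builds a tree automaton that accepts exactly the certificates, and tests it for emptiness. The next two theorems are proved in the Appendix.

**Theorem 3 (Soundness and completeness).** *$\{F\}\cup\mathcal A$ is satisfiable iff a certificate exists.*

**Theorem 4 (Running time).** *For fixed $k$, the existence of a certificate can be decided in time $\exp_{k+1}(n^{O(1)})$. When $k$ is not fixed, the problem is in Tower.*

## 6 The lower bounds

**Theorem 5.** *Satisfiability is $(k+1)$-ExpTime-hard for $\mathcal L_k$, for every $k\geq0$, and Tower-hard for $\mathcal L$. Nominals, converse modalities and inclusion assertions are not needed.*

*Proof.* Basic modal logic with the global modality is ExpTime-hard [4]. This settles $k=0$, also for the fragment of [8].

Let $k\ge1$. By [7], every problem in $(k+1)$-ExpTime is decided by an alternating Turing machine that, on inputs of length $m\ge1$, uses at most $\exp_k(\ell)$ cells, where $\ell>m$ is polynomial in $m$. Put $N_j=\exp_j(\ell)$. We may assume that all computations halt, and that each non-halting configuration has two successors, numbered 0 and 1.

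Configurations are written as words $\gamma_0\dots\gamma_{N_k-1}$ over an alphabet $\Gamma$, where the symbol under the head also carries the state. There are functions $f_0,f_1:\Gamma^3\to\Gamma$ such that position $i$ of the $e$-th successor holds $f_e(\gamma_{i-1},\gamma_i,\gamma_{i+1})$, with indices modulo $N_k$. The initial configuration has the form $\iota_0\dots\iota_{m-1}\iota_m\iota_m\dots$, with $\iota_m$ the blank.

**Counters.** Positions are addressed by nested counters in the style of Stockmeyer [18]. Take relation symbols $r_1,\dots,r_k$, all declared transitive, and letters $o_1,\dots,o_{k+1}$, $p_0,\dots,p_{\ell-1}$, $\mathit{bit}$, $\mathit{carry}$.

An $o_1$-state represents the number whose bits are the $p_i$. For $j<k$, an $o_{j+1}$-state will represent a number whose $i$-th bit is stored at those of its $r_j$-successors that represent $i$.

In this proof $u$ and $v$ are state variables, bound variables are renamed when necessary, and $\oplus$ is exclusive disjunction. Write $[u\in_jx]G$ for $x{:}\Box_{r_j}{\downarrow}u.G$, and define

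$$\begin{aligned}
\mathit{zero}_1&=\textstyle\bigwedge_i\neg p_i,\qquad \mathit{zero}_{j+1}=\Box_{r_j}\neg\mathit{bit},\\
\mathit{eq}_1(x,y)&=\textstyle\bigwedge_i(y{:}p_i\leftrightarrow x{:}p_i),\\
\mathit{succ}_1(x,y)&=\textstyle\bigwedge_i\big(y{:}p_i\leftrightarrow x{:}(p_i\oplus\bigwedge_{i'<i}p_{i'})\big),\\
\mathit{eq}_{j+1}(x,y)&=[u\in_jx][v\in_jy]\big(\mathit{eq}_j(u,v)\to(v{:}\mathit{bit}\leftrightarrow u{:}\mathit{bit})\big),\\
\mathit{succ}_{j+1}(x,y)&=[u\in_jx][v\in_jy]\big(\mathit{eq}_j(u,v)\to(v{:}\mathit{bit}\leftrightarrow u{:}(\mathit{bit}\oplus\mathit{carry}))\big).
\end{aligned}$$

The following axioms are imposed at every state, (1) and (2) for $1\le j\le k$, and (3)–(5) for $1\le j<k$.

1. $o_{j+1}\to\Diamond_{r_j}o_j\wedge\Box_{r_j}o_j$
2. $o_j\to{\downarrow}u.\Diamond_{r_j}{\downarrow}v.\,\mathit{succ}_j(u,v)$
3. $o_{j+1}\to{\downarrow}x.\,\mathit{eq}_{j+1}(x,x)$
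4. $o_{j+1}\to\Box_{r_j}(\mathit{zero}_j\to\mathit{carry})$
5. $o_{j+1}\to{\downarrow}x.[u\in_jx][v\in_jx]\big(\mathit{succ}_j(u,v)\wedge v{:}\neg\mathit{zero}_j\to(v{:}\mathit{carry}\leftrightarrow u{:}(\mathit{bit}\wedge\mathit{carry}))\big)$

*Claim.* In a model of these axioms, for each $j\le k$, the $o_j$-states can be given $j$-values in $\{0,\dots,N_j-1\}$ so that:

- (a) on $o_j$-states, $\mathit{zero}_j$, $\mathit{eq}_j$ and $\mathit{succ}_j$ express being zero, equality, and successor modulo $N_j$;
- (b) every $o_{j+1}$-state has $r_j$-successors with all $j$-values.

Statement (a) is clear for $j=1$. Assume (a) for $j$, and let $w$ be an $o_{j+1}$-state. By (1), $w$ has $r_j$-successors, and they all satisfy $o_j$. If one of them has value $i$, then (2) and transitivity give one with value $i+1$ modulo $N_j$. This proves (b).

If $j<k$, then by (3) successors of $w$ with the same value agree on $\mathit{bit}$. They therefore define a number with $N_j$ bits, which is the $(j+1)$-value of $w$. By (4), (5) and induction on $i$, a successor with value $i$ satisfies $\mathit{carry}$ iff all bits below $i$ are 1. This gives (a) for $j+1$ and proves the Claim.

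**Computations.** Use the symbols of $\Gamma$ as letters, together with letters $\mathit{init},g_0,\dots,g_m$ and relation symbols $s_0,s_1$. Let $\mathit{Ex}$, $\mathit{Un}$ and $\mathit{Rej}$ be the disjunctions of the symbols carrying an existential, universal and rejecting state, respectively. Add the following axioms, where $e\in\{0,1\}$ and $\in$ stands for $\in_k$.

6. $\mathit{init}\to\Box_{r_k}\big((\mathit{zero}_k\to g_0)\wedge\bigwedge_{i\le m}(g_i\to\iota_i)\big)$
7. $\mathit{init}\to{\downarrow}x.[u\in x][v\in x]\big(\mathit{succ}_k(u,v)\wedge v{:}\neg\mathit{zero}_k\to\bigwedge_{i\le m}(u{:}g_i\to v{:}g_{\min(i+1,m)})\big)$
8. $o_{k+1}\to{\downarrow}x.\Box_{s_e}{\downarrow}y.[u_1\in x][u_2\in x][u_3\in x][v\in y]\big(\mathit{succ}_k(u_1,u_2)\wedge\mathit{succ}_k(u_2,u_3)\wedge\mathit{eq}_k(u_2,v)\to\delta_e\big)$, where
$$\delta_e=\textstyle\bigwedge_{\alpha,\beta,\gamma\in\Gamma}\big(u_1{:}\alpha\wedge u_2{:}\beta\wedge u_3{:}\gamma\to v{:}f_e(\alpha,\beta,\gamma)\big)$$
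9. $o_{k+1}\wedge\Diamond_{r_k}\mathit{Ex}\to\Diamond_{s_0}o_{k+1}\vee\Diamond_{s_1}o_{k+1}$
10. $o_{k+1}\wedge\Diamond_{r_k}\mathit{Un}\to\Diamond_{s_0}o_{k+1}\wedge\Diamond_{s_1}o_{k+1}$
11. $o_{k+1}\to\Box_{r_k}\neg\mathit{Rej}$

Let $\Phi=\mathit{init}\wedge o_{k+1}\wedge\mathsf AH$, where $H$ is the conjunction of all the axioms.

Suppose that $\Phi$ has a model. Say that an $o_{k+1}$-state *carries* the configuration $\gamma_0\gamma_1\dots$ if each of its $r_k$-successors with value $i$ satisfies $\gamma_i$. By (6), (7) and the Claim, a state satisfying $\Phi$ carries the initial configuration.

If $w$ carries a non-halting configuration, then by (8) and the Claim every $s_e$-successor of $w$ satisfying $o_{k+1}$ carries its $e$-th successor. Use (9)–(11) and induction on the height of the computation tree below a configuration. It follows that every reachable configuration carried by some state is accepting. So the input is accepted.

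Conversely, take an accepting computation tree. Make its nodes $o_{k+1}$-states, connect them by $s_0$ and $s_1$, and let $\mathit{init}$ hold at the root only. For $j=k,\dots,1$, give each $o_{j+1}$-state $N_j$ fresh children satisfying $o_j$, one for each value. Let $r_j$ lead from the parent to all its children, and between any two of these children, loops included. Each $r_j$ is then transitive.

Interpret the $p_i$, $\mathit{bit}$, $\mathit{carry}$ and the symbols of $\Gamma$ as intended. Let the $i$-th child of the root satisfy $g_{\min(i,m)}$ and no other $g$-letter. All the axioms hold, so $\Phi$ is satisfiable.

**Size and level.** Each of $\mathit{eq}_{j+1}$ and $\mathit{succ}_{j+1}$ contains a single copy of $\mathit{eq}_j$, so $\Phi$ has size polynomial in $\ell$ and $k$. Variables occur only in binders and as prefixes $x{:}$. Hence every subformula has an empty set $\mathrm{Pos}$, and $\Phi$ is safe.

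Along any branch, the modal operators of $\mathit{eq}_j$ and $\mathit{succ}_j$ form at most $j-1$ alternating blocks, the first one universal. In their negations the first block is existential. The formulae $\mathit{zero}_j$ are closed. Thus chains have length at most $k$ in (7) and (8), and at most $k-1$ elsewhere. So $\Phi\in\mathcal L_k$.

Finally, the construction is uniform in $k$. A problem in Tower is decided in space $\exp_{e(m)}(m+1)$ for some elementary $e\geq1$. Taking $k=e(m)$ gives an elementary reduction to satisfiability for $\mathcal L$. ∎

Transitivity was used only to prove (b). Replacing (2) by

$$o_{j+1}\to{\downarrow}x.[u\in_jx]\,x{:}\Diamond_{r_j}{\downarrow}v.\,\mathit{succ}_j(u,v)$$

gives (b) directly and keeps the formula safe, at the price of a higher level. So $\mathcal L$ is Tower-hard without any assertions.

## 7 Comparison with other decidable logics

Gorín and Schröder [11] control the binder in a different way, by using one variable and bounding the number of modalities between its binding and its use. In $\mathcal L$ there is no bound on either number.

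The closest first-order relatives are the unary negation fragment [17] and its extensions with transitive relations, regular paths and guarded negation [9, 10, 13]. They include the recent guarded negation transitive closure logic [10], and all are 2‑ExpTime-complete. The unravelling in the Appendix, which glues small structures at single elements, follows an idea used for these logics. Here it has to preserve formulae with inequalities and with unguarded alternation over many free variables, which is the content of Lemma 3.

The complexity bounds for those logics do not give the ExpTime bound for $\mathcal L_0$. For $k\ge2$, Theorem 5 and the time hierarchy theorem exclude any polynomial-time reduction of $\mathcal L_k$ to them. Non-elementary behaviour caused by other relaxations of guardedness is known for fixpoint logic with unguarded parameters [2] and for Voigt's separated fragments [20].

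## 8 Concluding remarks

The fragment of [8] is no harder than basic modal logic with the global modality, even with exclusions added. Beyond it, negative variables may cross any number of modalities. Each alternation then costs exactly one exponential, whereas positive variables under a single box lead to undecidability.

The procedure given here is based on automata, and nothing is claimed about termination of the tableau calculus of [8] on the larger fragments. The exact complexity of the levels $k\ge1$ without transitivity is not determined here. Finite satisfiability is not addressed either. It differs from satisfiability already at level 0, since $\mathsf A\Diamond_r\top\wedge\mathsf A{\downarrow}x.\Box_r\neg x$ with $\mathsf{Trans}(r)$ has only infinite models.

## Appendix A. Correctness and running time of the procedure

### A.1 Soundness

**Lemma 2.** *For every code $\mathcal T$, the interpretation $\mathcal M(\mathcal T)$ is a model of $\mathcal A$, and every bag is an induced substructure of it.*

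*Proof.* Since bags are models of $\mathcal A$, a base $R$-edge is a base $S$-edge whenever $R\sqsubseteq^*S$. Together with the transitivity of $\sqsubseteq^*$, this shows that the inclusions hold. It also shows that a declared transitive relation is interpreted by the transitive closure of its base edges. So $\mathcal M(\mathcal T)\models\mathcal A$.

For the second claim, let $d$ and $e$ lie in the bag at $v$. Let $d=d_0,\dots,d_l=e$ be a shortest non-empty path of base $T$-edges, with $T$ declared transitive. As bags agree on shared elements, it suffices to show that $l=1$.

Suppose $l\geq2$. Let $v_i$ be the node closest to $v$ among those containing $d_i$, so that $v_0=v_l=v$. Choose $i$ with $0<i<l$ such that $v_i$ is as far from $v$ as possible.

Some node contains both $d_{i-1}$ and $d_i$. The path from $v$ to that node meets $v_{i-1}$ no later than it meets $v_i$. By connectedness, $v_i$ contains $d_{i-1}$. In the same way it contains $d_{i+1}$. The bag at $v_i$ therefore has both edges $(d_{i-1},d_i)$ and $(d_i,d_{i+1})$, and by transitivity also $(d_{i-1},d_{i+1})$. This shortens the path, a contradiction. ∎

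If $\mathcal T$ is a certificate, C1–C3 give $\mathcal M(\mathcal T)\models\Theta$. By Lemmas 1 and 2, $\{F\}\cup\mathcal A$ is satisfiable. This is one direction of Theorem 3.

### A.2 Completeness

Assume that $\{F\}\cup\mathcal A$ is satisfiable. By Lemma 1 and the Löwenheim–Skolem theorem, $\Theta\cup\mathcal A$ has a countable model $\mathcal M$, with domain $W$. Let $K$ be the set of states named by the nominals of $\Theta$, so that $1\le|K|\le n+1$.

We construct a code $\mathcal T$ together with injections $h_v:D_v\to W$ whose images contain $K$. The bag at $v$ is the structure for which $h_v$ is an isomorphism onto an induced substructure of $\mathcal M$. It is a model of $\mathcal A$, since assertions pass to substructures.

At the root, $h_v$ enumerates $K$. Call the root and the nodes ending in 1 *main nodes*. Once $h_v$ is defined for a main node $v$, list all pairs $(i,X)$ with $i\in D_v$, $X\subseteq W$ and $|X|\le n$ in a sequence $(i_j,X_j)_{j\ge0}$, allowing repetitions. Continue as follows.

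- Each node $v0^j$, for $j\ge1$, inherits all slots and has the map $h_v$.
- Each node $v0^j1$, for $j\ge0$, inherits the slots of $K$ and the slot $i_j$, with their images. It has one further slot for each state in $X_j\setminus(K\cup\{h_v(i_j)\})$. At most $2n+2$ slots are needed.
- There are finitely many marks $(C,i_0,\dots,i_m)$ over $D_v$ such that $\mathcal M\models\psi_C(h_v(i_0),\dots,h_v(i_m))$. Place them on distinct nodes among $v,v0,v00,\dots$

Let $\mathcal M'=\mathcal M(\mathcal T)$, and identify each bag with its set of elements. The maps $h_v$ combine into a map $h$ from $\mathcal M'$ to $\mathcal M$ with the following properties.

- **P1.** On each bag, $h$ is an isomorphism between induced substructures of $\mathcal M'$ and $\mathcal M$. This follows from Lemma 2.
- **P2.** If $dRe$ in $\mathcal M'$, then $h(d)Rh(e)$ in $\mathcal M$. Indeed, $h$ preserves base edges and $\mathcal M\models\mathcal A$.
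- **P3.** For every element $d$ and every $X\subseteq W$ with $|X|\le n$, some bag $B$ has $d\in B$ and $X\subseteq h(B)$.

The next lemma is the only place where safety is needed.

**Lemma 3 (Transfer).** *Let $G$ be a safe formula of size $|G|\le n$ in the vocabulary of $\Theta$.*

*(a) If $\mathcal M_w,\sigma\models G$, there is $X\subseteq W$ with $|X|\le|G|$ such that $\mathcal M'_d,\sigma'\models G$ whenever $h(d)=w$, $h\circ\sigma'=\sigma$, and some bag $B$ satisfies*

$$d\in B,\qquad\sigma'(\mathrm{Pos}(G))\subseteq B,\qquad X\subseteq h(B).$$

*(b) If $\mathrm{Pos}(G)=\emptyset$ and $\mathcal M_{h(d)},h\circ\sigma'\models G$, then $\mathcal M'_d,\sigma'\models G$.*

*Proof.* For each $G$, (b) follows from (a) and P3. We prove (a) by induction on $G$, using both statements for proper subformulae.

*Literals.* Take $X=\emptyset$. For $\neg x$, the inequality $h(d)\ne h(\sigma'(x))$ implies $d\neq\sigma'(x)$. In all other cases the elements concerned lie in $B$, and P1 applies.

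*Conjunction and disjunction.* Take the union of the sets for the two conjuncts, or the set for a true disjunct.

*$G=\Diamond_RH$ or $G=\mathsf EH$.* Choose a witness $w'$ in $\mathcal M$, and let $X$ consist of $w'$ and the set for $H$ at $w'$. Then $B$ contains some $d'$ with $h(d')=w'$. The induction hypothesis, with the same bag, gives $\mathcal M'_{d'},\sigma'\models H$. In the case of $\Diamond_R$, P1 gives $dRd'$.

*$G={\downarrow}x.H$.* Take the set for $H$ at $w$ under $\sigma[x\mapsto w]$. Since $d\in B$, the assignment $\sigma'[x\mapsto d]$ maps $\mathrm{Pos}(H)$ into $B$, and the induction hypothesis applies.

*$G=u{:}H$, where $u$ is a nominal or $\mathrm{Pos}(H)\ne\emptyset$.* Take the set for $H$ at the state denoted by $u$. The element denoted by $u$ in $\mathcal M'$ lies in $B$, because $u$ is a nominal or belongs to $\mathrm{Pos}(G)$. Moreover $\mathrm{Pos}(H)\subseteq\mathrm{Pos}(G)$, so the induction hypothesis applies.

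*$G=x{:}H$, where $\mathrm{Pos}(H)=\emptyset$.* Take $X=\emptyset$, and apply (b) to $H$ at $\sigma'(x)$.

*$G=\Box_RH$ or $G=\mathsf AH$.* Take $X=\emptyset$. By safety, $\mathrm{Pos}(H)=\emptyset$. Let $e$ be any $R$-successor of $d$ in the first case, and any element in the second. Then $\mathcal M_{h(e)},\sigma\models H$, by P2 in the first case. Statement (b) gives $\mathcal M'_e,\sigma'\models H$. ∎

It remains to check that $\mathcal T$ is a certificate. Condition C1 follows from P1.

For C2, let $d$ satisfy $q_C$. Then so does $h(d)$, and hence $\mathcal M\models\psi_C(h(d),w_1,\dots,w_m)$ for some states $w_1,\dots,w_m$. By P3, some bag contains $d$ and preimages of all the $w_i$. The corresponding mark was placed on a copy of that bag.

For C3, let $d_0,\dots,d_m$ be the elements of a mark for $C$. By construction, $\mathcal M\models\psi_C(h(d_0),\dots,h(d_m))$. By Lemma 1(2), $\psi_C$ is a monotone combination of components of two kinds.

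- A first-order literal speaks only of elements of the marked bag. If true in $\mathcal M$, it is true in $\mathcal M'$ by P1.
- Any other component says that a safe universal formula holds at one of these elements, under an assignment to these elements. Such a formula has no positive variables, so the component transfers by Lemma 3(b).

Thus $\mathcal M'\models\psi_C(d_0,\dots,d_m)$. This completes the proof of Theorem 3. ∎

### A.3 Running time

Below, *automaton* means two-way alternating parity automaton on labelled infinite binary trees. Two standard results are used.

- **A1.** Automata are closed under union, intersection and complement, with a number of states linear in the sum of the given ones. Complementation is by dualization [15].
- **A2** [19]. An automaton with $s$ states can be converted into an equivalent one-way nondeterministic parity automaton with $2^{s^{O(1)}}$ states and $s^{O(1)}$ priorities. The conversion and the emptiness test take time $2^{s^{O(1)}}$ times a polynomial in the size of the alphabet and of the transition table.

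A nondeterministic automaton can guess a component of the labels without additional states. All alphabets below have size $2^{n^{O(1)}}$. An automaton is called *small* if it has $n^{O(1)}$ states. The transition tables of the small automata below are computable in exponential time.

**Codes, C1 and C2.** Being a code is checked by a small automaton. For each of the polynomially many atomic facts about slots and nominals, it sends to both children a copy that checks the agreement required by Definition 3. Condition C1 is read off the root.

An automaton can *follow* an element by remembering its slot $i$. It may move from $v$ to the parent if $i\in J_v$, and to a child $v'$ if $i\in J_{v'}$. It reaches in this way exactly the nodes containing the element. Searches are given an odd priority, so that they must terminate. Hence C2 is checked by a small automaton: from each slot satisfying $q_C$, it follows the element to a suitable mark.

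An automaton can also search through the $R$-successors of an element in $\mathcal M(\mathcal T)$, in one of two ways:

- it follows the element and crosses one $R$-edge of the current bag;
- it guesses a declared transitive $T\sqsubseteq^*R$, and one or more times follows the current element and crosses a $T$-edge.

This needs to remember only a relation, a slot and a phase.

**C3 for $k=0$.** Apply Lemma 1(3). If $\psi_C$ is quantifier-free, then by Lemma 2 its truth at a marked node can be read off the label. If it translates $\Box_Rq_D$, use the dual of the search for an $R$-successor falsifying $q_D$. If it translates $\mathsf Aq_D$, check that either no mark for $C$ occurs or all slots of all bags satisfy $q_D$.

So a small automaton recognizes the certificates. By A2, its emptiness is decided in time $2^{n^{O(1)}}$.

**C3 for $k\ge1$.** Expand $\mathcal M(\mathcal T)$ with a predicate $P_C$ for each $C$, holding of the tuples of elements designated by a mark for $C$. Then C3 is the sentence

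$$\textstyle\bigwedge_C\forall y_0\dots y_m\,(\neg P_C(y_0,\dots,y_m)\vee\psi_C).$$

By Lemma 1(3), it has a $\Pi_k$ form of polynomial size. Its negation can thus be written as

$$\exists\bar z_1\neg\exists\bar z_2\neg\cdots\neg\exists\bar z_k\,\theta,$$

with $\theta$ quantifier-free and of polynomial size.

Represent an assignment by extending the labels, so that each variable is *placed* on exactly one slot of exactly one node. A small automaton checks that a placement has this form. Nominals count as placed on their slots at the root. On codes with correct placements, every atom is recognized by a small automaton:

- For $p(z)$, find the place of $z$ and inspect the bag.
- For $z=z'$, find the place of $z$ and follow the element to the place of $z'$.
- For $R(z,z')$, find the place of $z$, search for an $R$-successor as above, and follow it to the place of $z'$.
- For $P_C(z_0,\dots,z_m)$, find a mark $(C,i_0,\dots,i_m)$. For each $j$, start a copy that follows slot $i_j$ to the place of $z_j$.

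By A1, $\theta$ is recognized by a small automaton.

Now treat the blocks from the inside out. For a block $\exists\bar z_j$, intersect the current automaton with the one checking the placement of $\bar z_j$. Make the result nondeterministic by A2, and let it guess that placement. Then complement it by A1. This turns $s$ states into at most $2^{(s+n)^c}$, for an absolute constant $c$.

After $k$ such steps we have an automaton for C3 with $\exp_k(n^{O(1)})$ states. Intersect it with the small automata for codes, C1 and C2. By A2, emptiness is decided in time $\exp_{k+1}(n^{O(1)})$.

The construction is uniform in $k$, and every formula of $\mathcal L$ has level at most $n$. So in general the running time is bounded by a tower of exponentials of height $O(n)$. This proves Theorem 4, and completes the proof of Theorem 1. ∎
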